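\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Oriented Matroids of Rank Four Have Ordinary Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat of a simple matroid is ordinary if the removal of one of its
points leaves a flat. Motzkin and Hansen extended the Sylvester--Gallai
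theorem to higher dimensions by showing that every finite real point
configuration has an ordinary hyperplane, and Murty conjectured the
same for oriented matroids. We prove Murty's conjecture in rank four,
with a linear bound: a simple oriented matroid of rank four on \(n\)
elements has at least \(n/2\) ordinary planes. Thus the
Sylvester--Gallai theorem holds for all arrangements of pseudoplanes,
including the non-Euclidean ones. The same bound on the number of
ordinary planes holds in every higher rank.
\end{abstract}

\section{Introduction}

Let \(M\) be a finite simple matroid. Its elements are called points,
and its flats of ranks two and three are called lines and planes. A
flat \(F\) is \emph{ordinary} if \(F\setminus\{x\}\) is a flat for some
\(x\in F\). An ordinary line is therefore a line with two points, and
an ordinary plane consists of a line and one further point. In this
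paper, we study ordinary planes of oriented matroids. By the
representation theorem of Folkman and Lawrence~\cite{FL}, the simple
oriented matroids of ranks three and four correspond to the
arrangements of pseudolines in the real projective plane and of
pseudoplanes in real projective space, respectively.

The Sylvester--Gallai theorem states that a finite noncollinear set in
the real plane has an ordinary line. Melchior~\cite{Melchior} derived
it from Euler's formula, so it holds for all oriented matroids of rank
three. Kelly and Rottenberg~\cite{KR} proved the linear lower bound
\(3n/7\) in this generality. In three-dimensional space there need not
be a plane with exactly three points, as configurations on two skew
lines show. Motzkin~\cite{Motzkin} proved that there is always an
ordinary plane, and Hansen~\cite{Hansen65} proved that there is an
ordinary hyperplane in every dimension. For \(n\) points spanning
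three-dimensional space, Bonnice and Kelly~\cite{BK} obtained \(3n/11\)
ordinary planes, and Hansen~\cite{Hansen80} obtained \(2n/5\). Geelen
and Kroeker~\cite{GK} showed that ordinary flats of any given rank
exist in complex configurations of sufficiently large dimension.

Murty conjectured that every simple oriented matroid of rank at least
two has an ordinary hyperplane; see Mandel~\cite{Mandel} and Knauer and
Marc~\cite{KM}. The proofs of Motzkin and Hansen make an extremal
choice which, in the dual arrangement, amounts to moving a hyperplane
until it first meets a vertex. From rank four on, oriented matroids
need not admit such sweeps \cite[Chapter~10]{OM}. Mandel~\cite{Mandel}
proved the conjecture for oriented matroids with a suitable Euclidean
extension, but Knauer and Marc~\cite{KM} showed that such an extension
does not always exist. To our knowledge, the conjecture has remained
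open in every rank greater than three. We prove it in rank four, in
the following quantitative form.

\begin{theorem}\label{thm:main}
Every simple oriented matroid of rank four on \(n\) elements has at
least \(n/2\) ordinary planes.
\end{theorem}

No realizability or Euclidean hypothesis is made. The order of
magnitude is best possible, since \(n\) points on two skew lines span
exactly \(n\) planes. Call a vertex of a pseudoplane arrangement
ordinary if all but one of the pseudoplanes through it contain a common
pseudoline. In the language of arrangements, the theorem reads as
follows.

\begin{corollary}\label{cor:pseudoplanes}
Every arrangement of \(n\) pseudoplanes in real projective
three-dimensional space, with no point common to all of them, has at
least \(n/2\) ordinary vertices.
\end{corollary}

Theorem~\ref{thm:main} also gives \(n/2\) ordinary planes in every rank
greater than four. In those ranks planes are no longer hyperplanes, and
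we do not settle Murty's conjecture there.

The proof begins by summing Melchior's identity over all single-element
contractions. Sums of this kind were used to count planes by
Purdy~\cite{Purdy} and by Campbell, Geelen and Kroeker~\cite{CGK}. The
sum assigns a charge to each plane, and the total is positive. Apart
from the ordinary planes, only one type of plane has positive charge,
namely the union of two intersecting three-point lines. We show that
its charge can always be passed to nearby cells of the arrangement.
The geometric step is a local form of the observation underlying the
proofs of Motzkin and Hansen, that a plane through a point between two
others either contains both or separates them. We apply it to three
neighbours of one vertex, where no sweep is required.

The facts about oriented matroids that we use are collected in
Section~\ref{sec:prelim}, together with the summed identity. In
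Section~\ref{sec:local} we estimate the charges of planes and introduce
straight indices, which detect ordinary planes.
Section~\ref{sec:discharging} redistributes the charges and proves
Theorem~\ref{thm:main}. Section~\ref{sec:higher} contains the
consequences in higher rank and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Oriented matroids and their cells}

Let \(\M\) be an oriented matroid of rank \(r\) on a finite set \(E\).
Matroid terminology refers to its underlying matroid. For a covector
\(X\in\{+,-,0\}^E\), put \(z(X)=\{e\in E:X(e)=0\}\). Two sign vectors
are \emph{compatible} if there is no element at which they take
opposite nonzero signs. We use the following standard facts
\cite[Chapters~3--5]{OM}.

\begin{enumerate}[label=\textup{(O\arabic*)}]
 \item\label{O1} The nonzero covectors are the cells of a regular cell
 decomposition of the sphere \(S^{r-1}\). The cell \(X\) lies in the
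 closure of \(Y\) if and only if \(X(e)\in\{0,Y(e)\}\) for every
 \(e\). The set \(z(X)\) is a flat, and \(X\) has dimension
 \(r-1-\rk z(X)\). Each hyperplane is the zero set of exactly two
 vertices, which are negatives of each other. The zero set of a cell
 is the intersection of the zero sets of its vertices.
 \item\label{O2} For a flat \(F\), the covectors vanishing on \(F\) are
 the covectors of the contraction \(\M/F\). The restrictions of all
 covectors to \(F\) are the covectors of \(\M|F\).
 \item\label{O3} For a cell \(X\), restriction to \(z(X)\) is an order
 isomorphism from the set of cells whose closures contain \(X\) onto
 the set of covectors of \(\M|z(X)\).
 \item\label{O4} If \(e\) and \(g\) are parallel, there is a sign
 \(\sigma\in\{+,-\}\) such that \(X(g)=\sigma X(e)\) for every covector
 \(X\).
 \item\label{O5} If \(r=2\) and there are \(d\) parallel classes, the
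 cell decomposition is a \(2d\)-gon. Each class vanishes at two
 opposite vertices, and each of its elements has constant and opposite
 signs on the two arcs between them.
\end{enumerate}

In particular, two cells in the closure of a common cell are
compatible. An edge is determined by its endpoints, so every
two-dimensional cell has at least three edges. We call the
two-dimensional cells \emph{faces}, and write \(|f|\) for the number of
edges of a face \(f\).

We shall often use \ref{O5} with \(d=3\). Number the vertices of the
hexagon cyclically as \(Y_i\), \(i\in\mathbb Z/6\), and let \(l_i\) be
an element of the class vanishing at \(Y_i\). Three consecutive
vertices vanish on three different classes, and
\begin{equation}\label{eq:hexagon}
 Y_{i+1}(l_i)=Y_{i+2}(l_i)=-Y_{i-1}(l_i)=-Y_{i-2}(l_i)\ne0.
\end{equation}
Consequently the only vertices compatible with \(Y_i\) are
\(Y_{i-1}\), \(Y_i\), and \(Y_{i+1}\).

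\subsection{Melchior's identity}

Suppose first that \(\M\) has rank three and no loops. For a vertex
\(v\), let \(d(v)\) be the number of parallel classes in \(z(v)\). By
\ref{O3} and \ref{O5}, the vertex lies on \(2d(v)\) edges. The number
of edges is thus equal both to \(\sum_v d(v)\) and to
\(\frac12\sum_f|f|\). Euler's formula for \(S^2\) gives the identity of
Melchior~\cite{Melchior},
\begin{equation}\label{eq:melchior}
 \sum_v\bigl(3-d(v)\bigr)+\sum_f\bigl(3-|f|\bigr)=6.
\end{equation}
In particular, a simple oriented matroid of rank three has a two-point
line.

From now until the end of Section~\ref{sec:discharging}, let \(\M\) be
a simple oriented matroid of rank four on \(n\) elements. The zero sets
of its vertices, edges, and faces are planes, lines, and points,
respectively. By \ref{O1} and \ref{O3}, each line contained in \(z(v)\)
is the zero set of exactly two edges at the vertex \(v\), and these two
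edges are not compatible.

For a plane \(P\) and a point \(e\in P\), let \(d_P(e)\) be the number
of lines of \(P\) through \(e\). The \emph{charge} of \(P\) is
\[
 c(P)=\sum_{e\in P}\bigl(3-d_P(e)\bigr).
\]

\begin{proposition}\label{prop:sum}
With the sums taken over all vertices and all faces of \(\M\),
\[
 \sum_v c\bigl(z(v)\bigr)+\sum_f\bigl(3-|f|\bigr)=6n.
\]
\end{proposition}

\begin{proof}
Fix \(e\in E\). By \ref{O2}, the cells of \(\M/e\) are the cells of
\(\M\) vanishing at \(e\). If \(v\) is such a vertex and \(P=z(v)\),
the parallel classes of \(\M/e\) that vanish at \(v\) correspond to the
lines of \(P\) through \(e\). Apply \eqref{eq:melchior} to \(\M/e\) and
sum over \(e\). Every face occurs once, since its zero set is a single
point.
\end{proof}

\section{Structure of planes and straight indices}\label{sec:local}

\subsection{Charges of planes}

A plane is a \emph{bowtie} if it is the union of two three-point lines
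with a common point. This point is its \emph{centre}. A plane is a
\emph{quadrilateral} if it is isomorphic to the cycle matroid
\(M(K_4)\). It then has six points and four three-point lines, and each
point lies on two of these lines and on one two-point line. A plane is
\emph{residual} if it is not ordinary, not a bowtie, and not a
quadrilateral. We apply the same four names to a vertex \(v\),
according to the type of \(z(v)\). Directly from the definition,
\begin{equation}\label{eq:charges}
 c(P)=
 \begin{cases}
  3&\text{if \(P\) is ordinary},\\
  1&\text{if \(P\) is a bowtie},\\
  0&\text{if \(P\) is a quadrilateral}.
 \end{cases}
\end{equation}
For example, if \(P\) consists of a \(k\)-point line and one further
point, then \(c(P)=k+(3-k)\). Let \(t(P)\) be the number of lines of
\(P\) with exactly three points.

\begin{lemma}\label{lem:residual}
If \(P\) is residual, then \(-c(P)\ge t(P)/2\).
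\end{lemma}

\begin{proof}
Write \(t=t(P)\). Suppose that some point lies on only two lines of
\(P\). Then \(P\) is their union. If their sizes are \(j\le k\), then
\(j\ge3\) and \(k\ge4\), because \(P\) is neither ordinary nor a
bowtie. Hence \(t\le1\) and
\[
 -c(P)=(j-1)(k-3)+(k-1)(j-3)-1\ge1.
\]
We may therefore assume that \(d_P(e)\ge3\) for every \(e\in P\).

Suppose next that \(P\) has a line \(N\) with at least four points.
Every \(e\in P\setminus N\) has \(d_P(e)\ge4\), and so
\(d_P(e)-3\ge d_P(e)/4\). Every three-point line has at least two
points outside \(N\). Thus
\[
 -c(P)\ge\frac14\sum_{e\in P\setminus N}d_P(e)\ge\frac t2.
\]

Finally, suppose that all lines of \(P\) have at most three points, and
put \(p=|P|\). Counting pairs gives \(\sum_e d_P(e)=p(p-1)-3t\), so
\(-c(P)=p(p-4)-3t\). We must show that
\begin{equation}\label{eq:small}
 7t\le2p(p-4).
\end{equation}
Since \(P\) is not ordinary, \(p\ge4\), and \(t=0\) if \(p=4\). If
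\(p=5\), then \(t\le1\), since \(P\) is not a bowtie. If \(p=6\), each
point lies on at most two three-point lines. Hence \(t\le4\), with
equality only for a quadrilateral, and so \(t\le3\). The restriction
\(\M|P\) has a two-point line by \eqref{eq:melchior}, so
\(3t<\binom p2\). This gives \(t\le6\) for \(p=7\) and \(t\le9\) for
\(p=8\). All these values satisfy \eqref{eq:small}. For \(p\ge9\), it
follows from \(t\le p(p-1)/6\) and \(7(p-1)\le12(p-4)\).
\end{proof}

A long line gives a better estimate. It is needed only for the linear
bound, and not for the existence of an ordinary plane.

\begin{lemma}\label{lem:long}
If \(P\) is residual and has a line with at least seven points, then
\(-c(P)\ge3t(P)/2\).
\end{lemma}

\begin{proof}
Let \(N\) be such a line, and put \(k=|N|\) and \(m=|P\setminus N|\).
Then \(m\ge2\), since \(P\) is not ordinary. Let \(s\) be the number of
lines of \(P\) with exactly one point on \(N\). Let \(t_1\) and \(t_0\)
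be the numbers of three-point lines meeting and missing \(N\),
respectively, so that \(t(P)=t_0+t_1\). Each point outside \(N\) lies
on exactly \(k\) lines meeting \(N\). Therefore
\[
 \sum_{e\in N}d_P(e)=k+s,\qquad
 \sum_{e\in P\setminus N}d_P(e)\ge mk+3t_0,
\]
and hence
\begin{equation}\label{eq:long}
 -c(P)\ge(mk-3m-2k)+s+3t_0.
\end{equation}

If \(m\ge7\), then \(3m+2k\le5mk/7\), so the term in parentheses is at
least \(mk/4\). Since \(mk\ge2t_1\) and \(s\ge t_1\), we obtain
\(-c(P)\ge3t_1/2+3t_0\).

Suppose that \(2\le m\le6\), so that \(\binom m2\le3(m-1)\). A line
with \(j\ge1\) points outside \(N\) contains at least \(j-1\) pairs of
such points. Summing over the \(s\) lines that meet \(N\) in one point
gives \(mk-s\le\binom m2\). Now \eqref{eq:long} yields
\[
 -c(P)\ge2k(m-1)-3m-\binom m2
 \ge11m-14-3(m-1)\ge5(m-1).
\]
Every three-point line contains a pair of points outside \(N\), so
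\(t(P)\le\binom m2\le3(m-1)\). The result follows.
\end{proof}

\subsection{Faces around a three-point line}\label{subsec:straight}

Let \(\eps\) be an edge whose zero set \(L\) has exactly three points.
By \ref{O3}, the faces containing \(\eps\) correspond to the vertices
of the hexagon of \(\M|L\). Number them cyclically as \(f_i\),
\(i\in\mathbb Z/6\), and write \(z(f_i)=\{l_i\}\). Thus
\(l_{i+3}=l_i\), \(L=\{l_{i-1},l_i,l_{i+1}\}\), and the signs of the
\(f_i\) satisfy \eqref{eq:hexagon}.

Let \(v\) be an endpoint of \(\eps\). Denote by \(\eps_i\) the other
edge of \(f_i\) at \(v\), and put \(A_i(v)=z(\eps_i)\). This is a line
of the plane \(z(v)\) through \(l_i\). It differs from \(L\), because
\(\eps_i\) and \(\eps\) are distinct and compatible. Hence
\begin{equation}\label{eq:lines}
 A_i(v)\cap L=\{l_i\},
\end{equation}
and \(\eps_i\) agrees with \(f_i\) on \(L\). We write \(A_i\) when the
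endpoint is understood.

\begin{definition}\label{def:straight}
The index \(i\) is \emph{straight at \(v\)} if \(A_i(v)\) has exactly
two points and the three lines \(A_{i-1}(v)\), \(A_i(v)\),
\(A_{i+1}(v)\) have a common point.
\end{definition}

\begin{lemma}\label{lem:same-side}
Let \(L'\) be a three-point line of \(z(v)\) with \(L'\cap L=\{l_i\}\).
If \(A_{i+1}\) and \(A_{i+2}\) both meet \(L'\), they meet it in the
same point.
\end{lemma}

\begin{proof}
Restrict \(\eps\), \(\eps_{i+1}\), and \(\eps_{i+2}\) to \(L'\). Each
restriction has exactly one zero, so it is a vertex of the hexagon of
\(\M|L'\). The first vanishes at \(l_i\). The other two are compatible
with the first and do not vanish at \(l_i\), so each of them is a
neighbour of the first. By \eqref{eq:hexagon}, the two neighbours have
opposite signs at \(l_i\). However,
\[
 \eps_{i+1}(l_i)=f_{i+1}(l_i)=f_{i+2}(l_i)=\eps_{i+2}(l_i).
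\]
Thus \(\eps_{i+1}\) and \(\eps_{i+2}\) have the same restriction to
\(L'\).
\end{proof}

\begin{lemma}\label{lem:straight}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If \(v\) is a bowtie with centre \(e\), then \(i\) is straight
 at \(v\) if and only if \(l_i\ne e\).
 \item If \(v\) is a quadrilateral, then for every \(i\) one of the
 indices \(i\) and \(i+3\) is straight at \(v\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write \(z(v)=L\cup L'\), and choose the numbering so that
\(l_0=l_3=e\). Then \(A_0=A_3=L'\), so neither \(0\) nor \(3\) is
straight. Each of the other four lines \(A_i\) consists of \(l_i\) and
one point of \(L'\). By Lemma~\ref{lem:same-side}, the lines
\(A_0,A_1,A_2,A_3\) have a common point, and so do \(A_3,A_4,A_5,A_0\).
Hence \(1,2,4,5\) are straight.

For (ii), put \(P=z(v)\), and let \(\{l_i,b_i\}\) be the two-point line
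of \(P\) through \(l_i\). The other two lines through \(l_i\) are \(L\)
and \(L_i=\{l_i,b_{i+1},b_{i+2}\}\). By \ref{O2} and \ref{O3}, the
edges and faces at \(v\) that vanish at \(l_i\) are the vertices and
sides of the hexagon of \((\M|P)/l_i\). In this hexagon, the two
neighbours of \(\eps\) are \(\eps_i\) and \(\eps_{i+3}\). Hence
\(A_i\ne A_{i+3}\), so one of these lines is \(\{l_i,b_i\}\) and the
other is \(L_i\). Exactly three of the six lines \(A_i\) therefore have
two points. No two of their indices are consecutive, since
\(A_{i+1}=\{l_{i+1},b_{i+1}\}\) and \(A_{i+2}=\{l_{i+2},b_{i+2}\}\)
would meet \(L_i\) in different points, contrary to
Lemma~\ref{lem:same-side}. Consequently, if \(A_i=\{l_i,b_i\}\), then
\(A_{i-1}=L_{i-1}\) and \(A_{i+1}=L_{i+1}\). All three lines contain
\(b_i\), so \(i\) is straight.
\end{proof}

Let \(v\) and \(w\) be the two endpoints of \(\eps\). When \(f_i\) is a
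triangle, we denote its third vertex by \(u_i\).

\begin{proposition}\label{prop:apex}
Suppose that \(i\) is straight at both \(v\) and \(w\), and that
\(f_{i-1}\), \(f_i\), \(f_{i+1}\) are triangles. Then there is a line
\(N\), with \(l_i\notin N\), such that
\[
 z(u_i)=N\cup\{l_i\}
 \qquad\text{and}\qquad
 N\subseteq z(u_{i-1})\cap z(u_{i+1}).
\]
In particular, \(u_i\) is ordinary.
\end{proposition}

\begin{proof}
Let \(j\) range over \(i-1,i,i+1\). Choose a point \(a\) common to the
three lines \(A_j(v)\), and a point \(b\) common to the three lines
\(A_j(w)\). Neither belongs to \(L\), by \eqref{eq:lines}. Since
\(z(v)\cap z(w)=L\), they are distinct. Let \(N\) be the line through
them. The vertex \(u_j\) is joined to \(v\) and to \(w\) by edges with
zero sets \(A_j(v)\) and \(A_j(w)\). Hence \(N\subseteq z(u_j)\) and
\begin{equation}\label{eq:meet}
 z(v)\cap z(u_j)=A_j(v).
\end{equation}

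By \eqref{eq:lines} and \eqref{eq:meet}, neither \(u_{i-1}\) nor
\(u_{i+1}\) vanishes at \(l_i\). Thus \(l_i\notin N\). Moreover, these
vertices agree at \(l_i\) with \(f_{i-1}\) and \(f_{i+1}\),
respectively, so \eqref{eq:hexagon} gives
\[
 u_{i-1}(l_i)=-u_{i+1}(l_i)\ne0.
\]

Let \(g\in z(u_i)\setminus N\). The plane \(z(u_i)\) contains \(N\),
\(g\), and \(l_i\), so \(g\) is equal or parallel to \(l_i\) in
\(\M/N\). Both \(u_{i-1}\) and \(u_{i+1}\) are covectors of \(\M/N\).
By \ref{O4},
\[
 u_{i-1}(g)=-u_{i+1}(g)\ne0.
\]
The vertex \(v\) is adjacent to both of them, and hence compatible
with both. This forces \(v(g)=0\). By \eqref{eq:meet} and straightness,
\(g\in A_i(v)=\{l_i,a\}\). Since \(a\in N\), we conclude that
\(g=l_i\).
\end{proof}

\section{Discharging and the main theorem}\label{sec:discharging}

Give each vertex \(v\) the initial charge \(c(z(v))\), and each face
\(f\) the initial charge \(3-|f|\). By Proposition~\ref{prop:sum}, the
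total charge is \(6n\). Only ordinary vertices and bowties have
positive initial charge. We now remove the charge from the bowties.

\subsection{The transfers}

Consider an edge \(\eps\) with a three-point zero set \(L\), such that
one endpoint \(v\) is a bowtie and the other endpoint \(w\) is a bowtie
or a quadrilateral. Fix one numbering of the six faces around \(\eps\),
as in Subsection~\ref{subsec:straight}. We choose indices as follows,
using Lemma~\ref{lem:straight}. If \(w\) is a quadrilateral, choose an
index \(i(v,\eps)\) that is straight at both endpoints. If \(w\) is a
bowtie, choose \(i\) so that \(l_i\) is the centre of neither \(z(v)\)
nor \(z(w)\). Then \(i\) and \(i+3\) are both straight at both
endpoints, and we put
\begin{equation}\label{eq:opposite}
 i(v,\eps)=i,\qquad i(w,\eps)=i+3.
\end{equation}

Every bowtie \(v\) lies on exactly four edges with three-point zero
sets. For each such edge \(\eps\), with other endpoint \(w\), the
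vertex \(v\) makes one transfer of \(1/4\). The recipient is given by
the first of the following rules that applies.

\begin{enumerate}[label=\textup{(R\arabic*)}]
 \item\label{R1} If \(w\) is ordinary or residual, the recipient is
 \(w\).
 \item\label{R2} Put \(i=i(v,\eps)\). If one of \(f_{i-1},f_i,f_{i+1}\)
 is not a triangle, the recipient is one such face.
 \item\label{R3} Write \(z(u_i)=N\cup\{l_i\}\) as in
 Proposition~\ref{prop:apex}. If \(|N|\le6\), the recipient is \(u_i\).
 \item\label{R4} If \(|N|\ge7\), the recipient is \(u_j\), where
 \(j\in\{i-1,i+1\}\) is the index for which \(l_j\) is the centre of
 \(z(v)\).
\end{enumerate}

The index \(j\) in \ref{R4} exists because the centre belongs to \(L\)
and differs from \(l_i\). For this index, \(A_j(v)\) is the three-point
line \(L'\ne L\) of the bowtie. Thus the recipient in \ref{R4} is
joined to \(v\) by an edge with zero set \(L'\). Its plane contains
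both \(L'\) and \(N\). An ordinary plane has at most one line with more
than two points, and \(|N|\ge7\), so this recipient is residual.

\subsection{Final charges}

\begin{lemma}\label{lem:nonpositive}
Every face, and every vertex that is not ordinary, has final charge at
most zero.
\end{lemma}

\begin{proof}
A bowtie starts with charge \(1\), makes four transfers, and receives
none. A quadrilateral starts with charge \(0\) and takes part in no
transfer.

A face \(f\) receives charge only by \ref{R2}, and then \(|f|\ge4\). It
receives at most one transfer for each of its edges. Indeed, if both
endpoints of an edge are bowties, \eqref{eq:opposite} makes the two
triples of faces in \ref{R2} disjoint. The final charge of \(f\) is
therefore at most \(3-|f|+|f|/4\le0\). Triangles keep charge \(0\).

Let \(x\) be a residual vertex, and put \(P=z(x)\). Every transfer to
\(x\) comes from a bowtie joined to \(x\) by an edge with a three-point
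zero set. There are \(2t(P)\) such edges at \(x\). A bowtie at the
other end of one of them sends \(x\) one transfer by \ref{R1}. It sends
\(x\) at most two by \ref{R4}, since these must be made for the two
edges on its other three-point line. If \(P\) has no line with at least
seven points, then \(x\) receives nothing by \ref{R4}. It receives at
most \(t(P)/2\) in all, and Lemma~\ref{lem:residual} applies. Otherwise
it receives at most \(3t(P)/2\), and Lemma~\ref{lem:long} applies.
\end{proof}

\begin{lemma}\label{lem:ordinary}
Every ordinary vertex has final charge at most six.
\end{lemma}

\begin{proof}
Let \(u\) be ordinary, with \(z(u)\) consisting of a \(k\)-point line
and one further point. Its initial charge is \(3\). It can receive
charge by \ref{R1} only when \(k=3\), and then it receives at most two
such transfers.

A transfer to \(u\) by \ref{R3} requires \(k\le6\). It determines a
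triangle \(f_i\) at \(u\) such that \(z(u)\setminus z(f_i)\) is a line.
Different transfers determine different triangles. Indeed, the triangle
determines \(\eps\) as its edge opposite to \(u\), and the two
endpoints of \(\eps\) do not use the same index, by
\eqref{eq:opposite}. If \(z(u)\setminus\{l\}\) is a line, then \(l\)
lies on \(k\) lines of \(z(u)\), so exactly \(2k\) faces at \(u\) have
zero set \(\{l\}\). There are three choices for \(l\) when \(k=2\), and
one when \(k\ge3\).

The total number of transfers to \(u\) is consequently at most \(12\)
for \(k=2\), at most \(2+6\) for \(k=3\), at most \(2k\) for
\(4\le k\le6\), and zero for \(k\ge7\). In every case, \(u\) receives
at most \(12/4=3\).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(q\) be the number of ordinary planes of \(\M\). By \ref{O1},
there are \(2q\) ordinary vertices. The transfers do not change the
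total charge, which is \(6n\) by Proposition~\ref{prop:sum}.
Lemmas~\ref{lem:nonpositive} and~\ref{lem:ordinary} give
\(6n\le6\cdot2q\). Hence \(q\ge n/2\).
\end{proof}

\section{Higher rank and examples}\label{sec:higher}

For real point configurations, a generic projection reduces questions
about planes to three dimensions. Truncation plays the same role for
oriented matroids.

\begin{corollary}\label{cor:all-ranks}
Every simple oriented matroid of rank at least four on \(n\) elements
has at least \(n/2\) ordinary planes.
\end{corollary}

\begin{proof}
Let \(\M\) have rank \(r\ge5\). The lexicographic extension defined by
an ordered basis adds an element that lies in the closure of no
hyperplane of \(\M\) \cite[Section~7.2]{OM}. Contracting this element
gives a simple oriented matroid of rank \(r-1\) on the original ground
set, with the same flats of rank at most \(r-2\). In particular, its
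lines and planes are those of \(\M\). We repeat this until the rank is
four and apply Theorem~\ref{thm:main}.
\end{proof}

Contraction gives a statement about hyperplanes instead. Melchior's
identity shows that some hyperplane is the union of two flats of corank
two. Theorem~\ref{thm:main} lowers the rank of one of them, whereas
Murty's conjecture asks for it to be a single point.

\begin{corollary}\label{cor:hyperplanes}
Let \(\M\) be a simple oriented matroid of rank \(r\ge4\), and let
\(F\) be a flat of rank \(r-4\). There are flats \(G\) and \(G'\), of
ranks \(r-2\) and \(r-3\), such that \(G\cap G'=F\) and \(G\cup G'\) is
a hyperplane.
\end{corollary}

\begin{proof}
The simplification of \(\M/F\) has an ordinary plane, consisting of a
line and a point. Let \(G\) and \(G'\) be the corresponding flats of
\(\M\) containing \(F\).
\end{proof}

Lemmas~\ref{lem:residual} and~\ref{lem:long} concern one plane at a
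time. The orientation of the whole matroid is nevertheless essential
for the theorem.

\begin{example}
The binary affine geometry \(\mathrm{AG}(3,2)\) has rank four and eight
points. Each of its fourteen planes consists of four points, no three
of which are collinear. Thus all its planes are realizable over
\(\mathbb R\), but none of them is ordinary.
\end{example}

Our last example shows that the constant \(1/2\) in
Theorem~\ref{thm:main} cannot be replaced by any constant greater than
\(4/5\).

\begin{example}
The twelve pairs of opposite roots of type \(D_4\) form a real
configuration of rank four. It is partitioned into three frames, each
consisting of four mutually orthogonal points. Its planes are twelve
quadrilaterals, of type \(A_3\), and the twelve triples contained in a
frame. Delete two points of one frame. The four triples of that frame
no longer span planes. Each quadrilateral either is unchanged, loses
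one point, or loses the two points of a two-point line. It thus remains
a quadrilateral, becomes a bowtie, or becomes a set of four points with
no three collinear. None of these is ordinary. The resulting
configuration has ten points and exactly eight ordinary planes.
\end{example}

\end{document}
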